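# The dispersion of the coherent multiple-antenna block-fading uplink

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cellular uplink at finite blocklength. Several multiple-antenna users send independent messages to one multiple-antenna receiver, through Gaussian noise and block fading known to the receiver. We determine the second-order capacity region at every Pareto-optimal rate point with positive rates, including the corners and the curved parts of the boundary. The formula is single-letter. It holds for any numbers of users and antennas, any coherence time, and a class of fading laws that contains every law with a density and a sixth moment. No peak-power constraint is imposed.

The result also measures the value of cooperation between transmit antennas. Under isotropic fading of rank at least two, distributing the antennas and their power among separate users leaves the sum-rate dispersion unchanged. In rank one it can increase the dispersion, by an amount that we compute.

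## I. Introduction

For many point-to-point channels, the largest code of length $N$ and error probability $\epsilon$ satisfies
$$\log M^*=NC+\sqrt{NV}\,\Phi^{-1}(\epsilon)+o(\sqrt N),$$
where $\Phi$ is the standard normal distribution function [1]–[3]. The dispersion $V$ determines the delay needed to approach the capacity $C$. It was found for scalar coherent fading in [4]. Collins and Polyanskiy [5] found it for isotropic multiple-antenna block fading, with a converse that restricts the growth of the peak power. They also discovered that, when the channel has rank one, coordinating the transmit antennas through an orthogonal design lowers the dispersion.

In an uplink the transmit antennas belong to different users and cannot all be coordinated. The resulting multiple-access channel (MAC) has a well-known capacity region [6]. This paper finds its dispersion.

Earlier work on the MAC is as follows. Second-order inner bounds appear in [7]–[10], and fading uplinks with linear receivers are studied in [11]. Converses are harder, because discarding badly decoded message tuples makes the users dependent. Ahlswede's wringing method [12] gives strong converses; see [13], [14] for Gaussian channels. Kosut [15] showed that the second-order term has order $\sqrt N$. Recently Tan determined it for the two-user scalar Gaussian MAC without fading, at the corner points [16] and inside the sum-rate face [17]. We know of no earlier matching converse for a MAC with ergodic fading or multiple antennas.

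Three features of the uplink need attention. The optimal input covariances vary along the boundary. The optimal inputs need not be Gaussian, since each fading realization may reveal only part of the transmitted matrix. Finally, the information density contains inner products between different users' codewords, and nothing about their distribution is given in advance. We show that every good code contains an equally reliable subcode whose codewords look Gaussian in the directions that the receiver sees. This is enough for a central limit theorem.

Several ingredients come from earlier work. Selecting an extremal product set of messages follows Kosut [15]. The Brascamp–Lieb inequality was used in a second-order MAC converse by Tan [16]. We also adapt the concentration method of [18], the two-copy argument of [19], the treatment of curved boundaries in [20], and cost-constrained random coding as in [9].

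Section II states the results and Section III collects preliminary facts. Sections IV and V prove achievability and the converse. Section VI treats isotropic fading, and Section VII discusses the results.

## II. Main Results

### A. Channel Model

Logarithms are natural, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the Frobenius norm and inner product. For $R\in\mathbb R^K$ and $S\subset[K]$ we write $R_S=\sum_{k\in S}R_k$.

User $k\in[K]$ has $t_k$ antennas, $t=\sum_kt_k$, and the receiver has $r$ antennas. The coherence time is $T$. In block $j=1,\dots,n$,
$$Y_j=\sum_{k=1}^KH_{kj}X_{kj}+Z_j,$$
where $X_{kj}\in\mathbb R^{t_k\times T}$ and $Z_j\in\mathbb R^{r\times T}$ has independent $\mathcal N(0,1)$ entries. The matrices $H_j=[H_{1j}\cdots H_{Kj}]$ are independent copies of $H=[H_1\cdots H_K]$. They are independent of the noise and known only to the receiver. We assume $\mathbb E\|H\|^6<\infty$. The users' fading matrices may be mutually dependent.

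Put $N=nT$. User $k$ has $M_k$ codewords $x_k(w_k)\in\mathbb R^{t_k\times N}$, each satisfying $\|x_k(w_k)\|^2\le NP_k$, where $P_k>0$. The messages are independent and uniform. Let $\epsilon^*(n,M_1,\dots,M_K)$ be the least possible average probability that some message is decoded incorrectly.

**Definition 1.** Let $H'$ be an independent copy of $H$. The fading is *separating* if the following hold for all matrices $D_k\in\mathbb R^{t_k\times t_k}$.

- (a) If $\sum_kH_kD_kH_k'^{\,\top}=0$ a.s., then every $D_k=0$.
- (b) If $\sum_kH_kD_kH_k^\top=0$ a.s., then for every $k$ we have $D_k+D_k^\top=0$ and $H_kD_kH_k^\top=0$ a.s.

We assume throughout that the fading is separating. Section III-A verifies this for every real or complex fading law with a density, such as correlated Rayleigh or Rician fading. It also verifies it for all isotropic laws of [5] and for constant matrices of full column rank.

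Let $\mathcal Q$ be the set of tuples $Q=(Q_k)$ with $Q_k\succeq0$ and $\operatorname{tr}Q_k\le P_k$. Define
$$\Sigma_S(Q)=I+\sum_{k\in S}H_kQ_kH_k^\top,\qquad C_S(Q)=\tfrac12\mathbb E\log\det\Sigma_S(Q).$$
We say that $Q$ *supports* $R$ if $R_S\le C_S(Q)$ for all $S$. The capacity region consists of the $R\ge0$ that are supported by some $Q\in\mathcal Q$ [6].

Fix a Pareto-optimal point $R$ of this region with all $R_k>0$. By Lemma 4 below, exactly one $Q$ supports it. We omit the argument $Q$ at this point. Let $\mathcal S$ be the family of nonempty *tight* sets, those with $R_S=C_S$. The gradient of $C_S$ in $Q_k$ is
$$\nabla_k^S=\tfrac12\mathbb E\big[H_k^\top\Sigma_S^{-1}H_k\big]\quad(k\in S),\qquad\nabla_k^S=0\quad(k\notin S).$$
The first-order effects of perturbing $Q$ form the cone
$$\mathcal B=\Big\{\Big(c\sum_k\langle\nabla_k^S,Q_k'-Q_k\rangle\Big)_{S\in\mathcal S}:c\ge0,\ Q'\in\mathcal Q\Big\}.$$

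A law of $X_k\in\mathbb R^{t_k\times T}$ is *admissible* if, for almost every realization $h$ of $H$, the columns of $h_kX_k$ are i.i.d. $\mathcal N(0,h_kQ_kh_k^\top)$. The law with i.i.d. $\mathcal N(0,Q_k)$ columns is admissible, but there may be others.

For a single block, put $Y_S=\sum_{k\in S}H_kX_k+Z$ and $\Gamma_k=X_kX_k^\top-TQ_k$. Define
$$i_S=\tfrac T2\log\det\Sigma_S+\tfrac12\langle Y_S,\Sigma_S^{-1}Y_S\rangle-\tfrac12\|Z\|^2,\qquad
\zeta_S=i_S-TC_S-\sum_k\langle\nabla_k^S,\Gamma_k\rangle.\tag{1}$$
Thus $i_S$ is the information density of the users in $S$, given the others, relative to a Gaussian output law. Let $\mathcal V$ be the set of matrices $V=\frac1T\operatorname{Cov}\big((\zeta_S)_{S\in\mathcal S}\big)$ obtained from independent inputs $X_1,\dots,X_K$ with admissible laws.

### B. Statement of Main Theorems

For $L\in\mathbb R^K$ define
$$\Psi(L)=\sup_{V\in\mathcal V,\ b\in\mathcal B}\mathbb P\big[\xi_S+b_S\ge L_S\text{ for all }S\in\mathcal S\big],\qquad\xi\sim\mathcal N(0,V).$$

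**Theorem 1.** *If $\log M_k=NR_k+\sqrt N L_k+o(\sqrt N)$ for every $k$, then*
$$\lim_{n\to\infty}\epsilon^*(n,M_1,\dots,M_K)=1-\Psi(L).$$

*Proof.* Combine Theorems 7 and 8. ∎

**Remark 1.** Suppose that only the sum-rate constraint is tight. Then $Q$ maximizes $C_{[K]}$, since otherwise a small step toward a maximizer would give a second supporting tuple. Hence $b=0$ is optimal. For $\epsilon<1/2$, the error probability tends to $\epsilon$ when
$$\log(M_1\cdots M_K)=NC_{[K]}+\sqrt{NV_{\rm sum}}\,\Phi^{-1}(\epsilon)+o(\sqrt N),\qquad V_{\rm sum}=\inf\mathcal V.\tag{2}$$
For $K=1$ this gives the dispersion theorem of [5] without the peak-power constraint.

For most channels the optimization over inputs disappears.

**Theorem 2.** *Suppose that for each $k$, either $H_k$ is injective with positive probability, or some two rows of $H_k$ have a joint density. Then $\mathcal V$ consists of the single matrix*
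$$\begin{aligned}V_{SS'}={}&T\operatorname{Cov}\big(\tfrac12\log\det\Sigma_S,\tfrac12\log\det\Sigma_{S'}\big)\\
&+\tfrac12\mathbb E\operatorname{tr}\big(\Sigma_S^{-1}\Sigma_{S\cap S'}\Sigma_{S'}^{-1}\Sigma_{S\cap S'}-\Sigma_S^{-1}-\Sigma_{S'}^{-1}+I\big)\\
&-2\sum_k\operatorname{tr}\big(\nabla_k^SQ_k\nabla_k^{S'}Q_k\big).\end{aligned}\tag{3}$$

*Proof.* See Section III-C. ∎

This covers single-antenna users, and every fading law with a density when $r\ge2$. The last theorem concerns the channel of [5], with its antennas distributed among $K$ users.

**Theorem 3.** *Let $H$ be isotropic, meaning that $HU$ has the law of $H$ for every orthogonal $U$, with $\mathbb P[H\ne0]>0$. Let $P_k=t_kP/t$, $\Sigma=I+\frac PtHH^\top$ and $\vartheta=\mathbb E\operatorname{tr}(I-\Sigma^{-1})$. At every point where only the sum-rate constraint is tight, (2) holds with*
$$V_{\rm sum}=T\operatorname{Var}\big(\tfrac12\log\det\Sigma\big)+\vartheta-\frac{\vartheta^2}{2t^2}\sum_kt_k\gamma_k,\tag{4}$$
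*where $\gamma_k=1$ if $\mathbb P[\operatorname{rank}H\ge2]>0$, and $\gamma_k=\min(t_k,T)$ otherwise.*

*Proof.* See Section VI. ∎

## III. Preliminary Results

Below, $\kappa$ denotes a finite constant that is independent of $n$ and may change from line to line.

### A. Separating fading laws

Suppose $H$ has a density on a linear space $\mathcal H_1\times\dots\times\mathcal H_K$ of matrices, and every vector in $\mathbb R^{t_k}$ is the first row of some member of $\mathcal H_k$. This includes the real representations of complex matrices. The identities in Definition 1 are polynomial, so they extend to the whole space. Set $H_l=H_l'=0$ for $l\neq k$ and read the top-left entry. This proves (a) and (b).

For a constant $H$ of full column rank, multiply the identities by a left inverse of $H$ and its transpose.

For isotropic $H$, put $D=\operatorname{diag}(D_k)$. Since $\mathbb E H^\top H$ is a positive multiple of $I$, (a) holds. The identity in (b) holds on the support of $H$, which is invariant under rotations. If the support contains a matrix of rank at least two, then $a^\top Da'=0$ for all $a,a'$, so $D=0$. Otherwise $a^\top Da=0$ for all $a$. Then each $D_k$ is antisymmetric, and $H_kD_kH_k^\top=0$ because $H_k$ has rank at most one.

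### B. Optimal inputs

**Lemma 4.** *Exactly one $Q\in\mathcal Q$ supports $R$. It satisfies $\operatorname{tr}Q_k=P_k$ and $R_{[K]}=C_{[K]}(Q)$.*

*Proof.* For any supporting $Q$, the map $S\mapsto C_S(Q)$ is submodular, so a union of tight sets is tight. If $[K]$ were not tight, some user would belong to no tight set and could increase its rate. Hence $C_{[K]}$ equals $R_{[K]}$ on the convex set of supporting tuples.

If $Q$ and $Q'$ both support $R$, strict concavity of $\log\det$ gives $\sum_kH_k(Q_k-Q_k')H_k^\top=0$ a.s. By (b), $Q=Q'$. If $\operatorname{tr}Q_k<P_k$, adding a small multiple of $I$ to $Q_k$ would contradict this uniqueness. ∎

**Lemma 5.** *An admissible $X_k$ has finite moments of all orders, and $\mathbb EX_k=0$, $\mathbb E\Gamma_k=0$ and $\operatorname{Var}\|X_k\|^2>0$. Mixtures of admissible laws are admissible.*

*Proof.* By (b), no nonzero vector is annihilated by $H_k$ almost surely. So there are finitely many realizations $h_k$ with trivial common kernel for which $h_kX_k$ is centered Gaussian. This gives the moments and the mean. Next, $H_k(\mathbb E\Gamma_k)H_k^\top=0$ a.s., so $\mathbb E\Gamma_k=0$ by (b). Since $H_kQ_kH_k^\top\neq0$ with positive probability, $X_k$ is unbounded, and its norm is not constant. The last statement follows from Fubini's theorem. ∎

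### C. The information density and its moments

Expanding (1) gives
$$\mathbb E[i_S\mid X]=TC_S+\sum_k\langle\nabla_k^S,\Gamma_k\rangle+\sum_{\substack{k,l\in S\\k<l}}\big\langle X_k,\mathbb E[H_k^\top\Sigma_S^{-1}H_l]X_l\big\rangle.\tag{5}$$
This identity also holds with any other member of $\mathcal Q$ in place of $Q$.

For $\theta\in\mathbb R^{\mathcal S}$, the same expansion gives
$$\sum_S\theta_S\zeta_S=F(H,Z)+\sum_k\langle\Lambda_k(H),\Gamma_k\rangle+\sum_k\langle X_k,H_k^\top g_k\rangle,\tag{6}$$
where
$$\Lambda_k=\sum_{S\ni k}\theta_S\big(\tfrac12H_k^\top\Sigma_S^{-1}H_k-\nabla_k^S\big),\qquad g_k=\sum_{S\ni k}\theta_S\Sigma_S^{-1}\Big(Z+\sum_{l\in S,\,l<k}H_lX_l\Big).$$
Both $F$ and $\Lambda_k$ have mean zero and are bounded by $\kappa(1+\|H\|^2+\|Z\|^2)$.

For a law $\pi$ of $X=(X_1,\dots,X_K)$, with $X$ independent of $(H,Z)$, put
$$v(\pi)=\tfrac1T\,\mathbb E\Big(F+\sum_k\langle\Lambda_k,\Gamma_k\rangle\Big)^2.$$

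**Proposition 6.** *Let $\pi$ be a product of admissible laws, and let $V$ be the corresponding matrix. Then $\mathbb E[\zeta_S\mid X_k]=0$ and $V_{SS}>0$. Moreover,*
$$V_{SS'}=\tfrac1T\operatorname{Cov}(i_S,i_{S'})-\tfrac1T\sum_k\operatorname{Cov}\big(\langle\nabla_k^S,\Gamma_k\rangle,\langle\nabla_k^{S'},\Gamma_k\rangle\big),\tag{7}$$
$$\theta^\top V\theta=v(\pi)+\sum_k\sigma_k^2,\qquad\sigma_k^2=\tfrac1T\mathbb E\langle H_k^\top g_k,Q_kH_k^\top g_k\rangle.\tag{8}$$
*The first term of (7) equals the first two lines of (3). Neither it nor $\sigma_k^2$ depends on $\pi$.*

*Proof.* Equation (5) and Lemma 5 give $\mathbb E[\zeta_S\mid X_k]=0$, and (7) follows. The term of $i_S$ that is quadratic in the noise gives $V_{SS}\ge\frac12\mathbb E\operatorname{tr}(I-\Sigma_S^{-1})^2>0$.

Given $H$, the matrices $H_kX_k$ are independent Gaussians whose laws do not depend on $\pi$. Corresponding columns of $Y_S$ and $Y_{S'}$ have cross-covariance $\Sigma_{S\cap S'}$. The formula for the covariance of Gaussian quadratic forms now gives the first two lines of (3).

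Finally, each term in the last sum of (6) is uncorrelated with every other term of (6). Indeed, every monomial in such a product contains either $Z$ to an odd power or some $X_l$ exactly once. The variance of the $k$th term is $T\sigma_k^2$, which gives (8). ∎

*Proof of Theorem 2.* If $H_k$ is injective with positive probability, an admissible $X_k$ is Gaussian with i.i.d. columns.

In the other case, $\mathbb E\|a^\top X_k\|^2\|a'^\top X_k\|^2$ is a polynomial in $(a,a')$. It agrees with its Gaussian value on a set of positive Lebesgue measure, and therefore everywhere. The matrices $aa^\top$ span the symmetric matrices, so $\Gamma_k$ has the same covariance as for the Gaussian input.

In both cases the second term of (7) is the last line of (3). ∎

### D. Standard tools

Let $\xi$ be a random vector in $\mathbb R^d$. The entropic Brascamp–Lieb inequality [21] states that
$$\sum_ic_iD\big(\langle\xi,v_i\rangle\,\|\,\mathcal N(0,1)\big)\le D\big(\xi\,\|\,\mathcal N(0,I)\big)$$
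for unit vectors $v_i$ and weights $c_i\geq0$ with $\sum_ic_iv_iv_i^\top=I$. Adding terms shows that $\preceq I$ suffices. Sampling and the law of large numbers extend the inequality from sums to integrals.

Talagrand's inequality [22] states that $W_2^2(P,\mathcal N(0,1))\le2D(P\|\mathcal N(0,1))$, where $W_p$ is the Wasserstein distance. Combining the two, for a random direction $u$ with $\mathbb Euu^\top\preceq\beta I$,
$$\mathbb E_u\,W_2^2\big(\operatorname{law}\langle\xi,u\rangle,\mathcal N(0,\|u\|^2)\big)\le2\beta\,D\big(\xi\,\|\,\mathcal N(0,I)\big).\tag{9}$$
Here the law of $\langle\xi,u\rangle$ is taken with $u$ fixed.

Cramér's theorem [23] states that if a sum of independent real random variables is Gaussian, then each summand is Gaussian or constant.

The Efron–Stein inequality [24] states that a function $f$ of independent variables satisfies $\operatorname{Var}f\le\sum_j\mathbb E(f-f_j)^2$, whenever $f_j$ does not depend on the $j$th variable.

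## IV. Achievability

**Theorem 7.** *Under the hypothesis of Theorem 1, $\liminf(1-\epsilon^*)\ge\Psi(L)$.*

*Proof.* Fix admissible laws with matrix $V$. Every element of $\mathcal B$ is a limit of vectors of the form
$$b_S=c\,\big(C_S(Q')-C_S(Q)\big),\qquad c\ge0,\quad Q'\in\mathcal Q.$$
The Gaussian probability defining $\Psi$ is continuous and increasing in $b$. It therefore suffices to treat such vectors with $\operatorname{tr}Q_k'=P_k$.

Let $n'=\lceil c\sqrt N/T\rceil$. Draw the first $n-n'$ blocks of a codeword independently from the admissible law. Draw the remaining columns independently from $\mathcal N(0,Q_k')$. Fix $\delta>0$, and condition the codeword on the event
$$\mathcal E_k=\Big\{\|X_k\|^2\le NP_k,\ \Big\|\sum_{j\le n-n'}\Gamma_{kj}\Big\|\le\delta\sqrt N\Big\}.$$
Generate all codewords independently in this way.

Let $\imath_S$ be the sum of the block information densities, computed with $Q'$ on the last $n'$ blocks. The decoder looks for a unique message tuple satisfying
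$$\imath_S>\sum_{k\in S}\log M_k+\log N\qquad\text{for every nonempty }S.\tag{10}$$

Before conditioning, the central limit theorem applies jointly to $N^{-1/2}\sum_j\zeta_j$ and $N^{-1/2}\sum_j\Gamma_{kj}$, summed over $j\le n-n'$. By Proposition 6, the limit of the first is $\mathcal N(0,V)$ and is independent of the other limits. The last $n'$ blocks contribute fluctuations of size $o_P(\sqrt N)$.

Since $\operatorname{Var}\|X_k\|^2>0$, the limiting version of $\mathcal E_k$ has positive probability and its boundary has probability zero. Conditioning on these events therefore preserves the limit $\mathcal N(0,V)$. On them, for $S\in\mathcal S$,
$$\imath_S\ge NR_S+\sqrt N\,b_S+\sum_{j\le n-n'}\zeta_{Sj}-\kappa\delta\sqrt N-o_P(\sqrt N).$$
For the other sets, $\imath_S/N\to C_S>R_S$ in probability. So the transmitted tuple satisfies (10) with limiting probability at least $\mathbb P[\xi_S+b_S-\kappa\delta\ge L_S\ \forall S\in\mathcal S]$.

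Now consider a tuple that is wrong exactly on $S$. If its wrong codewords were unconditioned, admissibility would give $\mathbb Ee^{\imath_S}=1$, given the output, the fading and the other codewords. Conditioning multiplies probabilities by at most a constant depending on $\delta$. Markov's inequality and the union bound show that some wrong tuple satisfies (10) with probability $O(1/N)$.

Let $n\to\infty$ and then $\delta\to0$. ∎

## V. Converse

**Theorem 8.** *Under the hypothesis of Theorem 1, $\limsup(1-\epsilon^*)\le\Psi(L)$.*

*Proof.* Consider a subsequence of codes with deterministic decoders whose success probabilities tend to $s_0>0$. We must show that $s_0\le\Psi(L)$.

Let $s(w)$ be the success probability of the message tuple $w$. A *box* is a product $A=A_1\times\dots\times A_K$ of nonempty message sets, and $s(A)$ is the average of $s(w)$ over it. Choose $\lambda>0$ such that
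$$\frac1{2t_k}\operatorname{tr}\mathbb E\big[H_k^\top\Sigma_S(Q')^{-1}H_k\big]\ge2\lambda\qquad\text{for all }Q'\in\mathcal Q\text{ and }k\in S.\tag{11}$$
This is possible because $\Sigma_S(Q')\preceq(1+\|H\|^2\sum_kP_k)I$. Put $\eta=N^{-1/4}$.

We use three lemmas, whose proofs follow this one. The first extracts a regular subcode.

**Lemma 9.** *There are a box $A$, centers $m_k$ with $\|m_k\|^2\le NP_k$, and numbers $d_k\ge0$ with the following properties. Let $W$ have the uniform law $\mu$ on $A$, and put $X_k=x_k(W_k)-m_k$ and $s=s(A)$.*

1. *$s\ge s_0-o(1)$.*
2. *$\|X_k\|^2\le NP_k-d_k$ and $\log|A_k|\ge\log M_k-\lambda d_k-o(\sqrt N)$.*
3. *$\mathbb P[\langle X_k,v\rangle\ge\tau]\le4e^{-\lambda\tau^2}$ whenever $\|v\|=1$ and $\tau\ge0$.*
4. *The law $\nu(w)=\mu(w)s(w)/s$ satisfies $|\nu(A')-\mu(A')|\le K\eta$ for every box $A'\subset A$.*
5. *Each entry of $x_k(w_k)x_k(w_k)^\top$ varies by at most $1$ over $A_k$.*

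The receiver knows the fading and can subtract the contribution of the centers. We therefore regard the $X_k\in\mathbb R^{t_k\times N}$ as the transmitted codewords, and now write $H,Z,Y$ for entire sequences. Probabilities refer to $\mu$ unless marked otherwise.

Property 3 and independence give, for every $v$, every linear map $B$ and all $k\ne l$,
$$\mathbb E|\langle X_k,v\rangle|^p\le\kappa_p\|v\|^p,\qquad\mathbb E\langle X_k,BX_l\rangle^2\le\kappa\|B\|^2.\tag{12}$$
In particular, $\|\mathbb EX_k\|\le\kappa$, and all moments of a single block are uniformly bounded. These bounds also hold under $\nu$, because $\nu\le\mu/s$.

Let $P^*_{Y|H}$ be the law with independent columns, distributed in block $j$ as $\mathcal N(0,\Sigma_{[K]})$ evaluated at $H_j$. Put
$$\hat Q_k=\frac1N\mathbb EX_kX_k^\top,\qquad\tilde Q_k=\hat Q_k+\frac{d_k}{Nt_k}I.$$
By property 2, $\tilde Q\in\mathcal Q$.

**Lemma 10.** *We have $\hat Q\to Q$ and $D(P^\nu_{Y|H}\|P^*_{Y|H}\mid P_H)=o(N)$. Moreover, $X_kX_k^\top=N\hat Q_k+o_P(\sqrt N)$, and $X_kX_l^\top=O_P(\sqrt N)$ for $k\ne l$.*

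**Lemma 11.** *Along a further subsequence, $\Xi=N^{-1/2}\sum_j(\zeta_{Sj})_{S\in\mathcal S}$ converges in law to a mixture of the laws $\mathcal N(0,V)$ with $V\in\mathcal V$.*

We now finish the proof, using the information-spectrum argument of [25]. Put $\imath_S=\sum_ji_{Sj}$ and $A_S=\prod_{k\in S}A_k$. Fix $H$ and the messages outside $S$. The decoding regions of the tuples in $A_S$ are disjoint. On the event $\imath_S\le\log(|A_S|/N)$, the channel density is at most $|A_S|/N$ times the reference density. Hence correct decoding and this event occur together with probability at most $1/N$. It follows that
$$s\le\mathbb P\big[\imath_S>\log|A_S|-\log N\ \ \forall S\in\mathcal S\big]+|\mathcal S|/N.\tag{13}$$

Define the deterministic vector $b\in\mathcal B$ by $b_S=\sqrt N\sum_k\langle\nabla_k^S,\tilde Q_k-Q_k\rangle$. By (1), Lemma 10 and (11),
$$\imath_S\le NR_S+\sqrt N(\Xi_S+b_S)-2\lambda\sum_{k\in S}d_k+o_P(\sqrt N).$$
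Together with property 2, this shows that the event in (13) implies $\Xi_S+b_S\ge L_S-o_P(1)$ for all $S\in\mathcal S$.

The limit law in Lemma 11 has continuous marginals, since $V_{SS}>0$. The probabilities of orthants therefore converge uniformly in the position of the orthant, so $b$ need not be bounded. Each component of the mixture assigns probability at most $\Psi(L)$ to the relevant orthant. Thus $s_0\le\Psi(L)$. ∎

### A. Extracting the subcode

*Proof of Lemma 9.* For a nonempty set $B$ of messages of user $k$, let $\rho(B)$ be the squared radius of the smallest ball containing its codewords. Put
$$\varphi(B)=\log|B|-\lambda\rho(B).$$
Define the *type* of a codeword $x$ to be the entrywise integer part of $xx^\top$. There are only polynomially many types.

As long as at least $M_k/N$ messages remain, remove a set that maximizes $\varphi$ among the sets of remaining messages with a common type. Every removed set $B$ satisfies
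$$\varphi(B)\ge\log M_k-O(\log N)-\lambda NP_k,\qquad\varphi(B')\le\varphi(B)\quad(B'\subset B).\tag{14}$$
Boxes formed from removed sets partition all but a fraction $K/N$ of the tuples. One of them, $B_1\times\dots\times B_K$, therefore has average success probability $s_B\ge s_0-o(1)$.

Among its sub-boxes, choose $A$ to maximize
$$\log s(A)+\eta\sum_k\varphi(A_k).$$
Compare $A$ with the whole box and use the second inequality in (14). This gives $s(A)\ge s_B$ and $\varphi(A_k)\ge\varphi(B_k)-\eta^{-1}\log(1/s_B)$.

Let $m_k$ be the center of the smallest ball for $A_k$. It lies in the convex hull of the codewords, so $\|m_k\|^2\le NP_k$. Put $d_k=NP_k-\rho(A_k)$. Properties 1, 2 and 5 follow.

For a sub-box $A'\subset A$ with $\mu(A')=\alpha$, maximality gives
$$s(A')\,\alpha^\eta\exp\Big(\eta\lambda\sum_k\big(\rho(A_k)-\rho(A_k')\big)\Big)\le s.\tag{15}$$
Consequently
$$\nu(A')\le\alpha^{1-\eta}\le(1-\eta)\alpha+\eta.\tag{16}$$
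The complement of a box is a disjoint union of at most $K$ boxes, so property 4 follows.

Finally, let $A'$ be the set on which $\langle X_k,v\rangle\ge\tau$, and suppose it is nonempty. Its complement is empty or a box. Applying (16) to the complement gives $\nu(A')\ge(1-\eta)\alpha$, that is, $s(A')\ge(1-\eta)s$. On $A'$ we also have
$$\|X_k-\tau v\|^2\le\rho(A_k)-\tau^2,$$
so $\rho(A_k')\le\rho(A_k)-\tau^2$. Substituting both bounds into (15) yields
$$\alpha\le(1-\eta)^{-1/\eta}e^{-\lambda\tau^2}\le4e^{-\lambda\tau^2}$$
once $\eta\le1/2$. This is property 3. ∎

### B. The output distribution

*Proof of Lemma 10.* We first show that
$$I_\nu(W;Y\mid H)\ge\log|A|-O(\sqrt N).\tag{17}$$
Let $p(y|h)$ be the output density when $W\sim\nu$, and let $\iota=\log\big(p(Y|W,H)/p(Y|H)\big)$.

Let $\mathbb P'$ be the law obtained from $W\sim\mu$ by conditioning on correct decoding. Its message marginal is $\nu$. With $\hat w=\hat w(y,h)$ the decoder's output, the density of $(Y,H)$ under $\mathbb P'$, relative to $dy\,P_H(dh)$, is
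$$p'(y,h)=\frac{p(y|\hat w,h)\mathbf 1\{\hat w\in A\}}{s|A|}.$$
Thus $\iota=\log(s|A|)+\log(p'/p)$ holds $\mathbb P'$-a.s., and $\mathbb E'\iota\ge\log(s|A|)$. By the Cauchy–Schwarz inequality,
$$|\mathbb E'\iota-\mathbb E_\nu\iota|\le\sum_{w:\,s(w)>0}\nu(w)\sqrt{\frac{\operatorname{Var}(\iota\mid w)}{s(w)}}\le\sqrt{\frac{\mathbb E_\nu\operatorname{Var}(\iota\mid W)}s}.$$

To bound the variance, let $\iota_j$ be the same log-likelihood ratio with block $j$ deleted. Let $\varpi_j$ be the posterior law, under $\nu$, of the input in block $j$ given the outputs and fading in the other blocks. Then
$$\iota-\iota_j=-\tfrac12\|Z_j\|^2-\log\int e^{-\|Y_j-H_jx\|^2/2}\,\varpi_j(dx).$$
By Jensen's inequality,
$$|\iota-\iota_j|\le\|Z_j\|^2+\|Y_j\|^2+\|H_j\|^2\int\|x\|^2\,\varpi_j(dx).$$
The right side has a bounded second moment under $\nu$, by (12) and the independence of $H_j$ and $\varpi_j$. The Efron–Stein inequality gives $\mathbb E_\nu\operatorname{Var}(\iota\mid W)=O(N)$, which proves (17).

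By the chain rule, (17) implies
$$I_\nu(W_S;Y\mid W_{S^c},H)\ge\log|A_S|-O(\sqrt N)\qquad\text{for every }S.$$
This mutual information is at most the $\nu$-mean of $\imath_S$, computed with $\hat Q$ in place of $Q$. Property 4 gives $\mathbb E_\nu X_kX_k^\top=N\hat Q_k+O(\eta N)$. By (12), the entries of $X_kX_l^\top$ have $L^2$ norm $O(\sqrt N)$ under both $\mu$ and $\nu$. So (5) shows that this mean is $NC_S(\hat Q)+o(N)$. Using (11) and property 2,
$$C_S(\tilde Q)\ge C_S(\hat Q)+\frac{2\lambda}N\sum_{k\in S}d_k\ge R_S+\frac\lambda N\sum_{k\in S}d_k-o(1).$$
Every limit point of $\tilde Q$ therefore supports $R$. Lemma 4 gives $\tilde Q\to Q$. Taking $S=[K]$ then gives $d_k=o(N)$, so $\hat Q\to Q$. It follows that
$$D(P^\nu_{Y|H}\|P^*_{Y|H}\mid P_H)=\mathbb E_\nu\imath_{[K]}-I_\nu(W;Y\mid H)=o(N).$$

It remains to treat $X_kX_k^\top$. The inequality
$$NP_k\ge\mathbb E\|X_k+m_k\|^2=N\operatorname{tr}\hat Q_k+2\langle\mathbb EX_k,m_k\rangle+\|m_k\|^2$$
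shows that $\|m_k\|^2=o(N)$. Now
$$X_kX_k^\top=x_kx_k^\top-m_km_k^\top-X_km_k^\top-m_kX_k^\top.$$
The first term is constant up to $O(1)$ by property 5. The last two have $L^2$ norm $O(\|m_k\|)=o(\sqrt N)$ by (12). Hence $X_kX_k^\top$ differs from its mean by $o(\sqrt N)$ in $L^2$. ∎

### C. Gaussian projections of codewords

Let $G_k$ be the second-moment matrix of $X_k$, viewed as a vector, and put $D_k=G_k-I_N\otimes Q_k$. For a truncation level $\ell$, let $\mathbf H_k$ be the linear map that multiplies block $j$ by $H_{kj}\mathbf 1\{\|H_j\|\le\ell\}$.

The matrix $D_k$ itself need not be small, as orthogonal designs show. The part that the receiver sees is small.

**Lemma 12.** *For every fixed $\ell$ and every $k$, $\mathbb E\|\mathbf H_kD_k\mathbf H_k^\top\|^2=o(N)$.*

*Proof.* The left side increases with $\ell$, so we may take $\ell$ large.

Let $G^\nu$ be the joint second-moment matrix of $(X_1,\dots,X_K)$ under $\nu$. By (12), its blocks between distinct users have Frobenius norm $O(1)$. The marginal density $d\nu_k/d\mu_k$ is bounded and differs from $1$ by $O(\eta)$ in $L^1$. By (12) and Cauchy–Schwarz, the $k$th diagonal block of $G^\nu$ differs from $G_k$ by $O(\sqrt\eta)$ in operator norm. Thus
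$$\|G^\nu-\operatorname{diag}(G_k)\|^2=o(N).$$

Given $H$, keep the output blocks with $\|H_j\|\le\ell$ and whiten them by $\Sigma_{[K]}^{-1/2}$. Write their second-moment matrix under $\nu$ as $I+E$. The operator norm of $E$ is bounded in terms of $\ell$. By the maximum-entropy property of the Gaussian law, their divergence from $\mathcal N(0,I)$ is at least
$$\tfrac12\big(\operatorname{tr}E-\log\det(I+E)\big)\ge\|E\|^2/\kappa.$$
Lemma 10 and data processing now give
$$\mathbb E\Big\|\sum_k\mathbf H_kD_k\mathbf H_k^\top\Big\|^2=o(N).\tag{18}$$

Split each $D_k$ into $t_k\times t_k$ submatrices indexed by pairs of channel uses. Each pair contributes to (18) one of two fixed nonnegative quadratic forms in its $K$ submatrices. If the two uses lie in different blocks, the form is the truncated mean square of the sum in Definition 1(a). If they lie in the same block, it is the truncated mean square of the sum in (b).

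The kernels of these forms decrease with $\ell$. For large $\ell$ they therefore equal the solution spaces of the identities in (a) and (b). By the separating property, each single user's form vanishes on the corresponding kernel. In finite dimension, it is then at most a constant times the full form. Summing over pairs of channel uses proves the lemma. ∎

The next lemma is the main step of the converse.

**Lemma 13.** *Fix $k$. Let $\omega$ be an auxiliary random element with $(\omega,H)$ independent of $X_k$. Let $g=g(\omega,H)\in\mathbb R^{r\times N}$ satisfy*
$$\mathbb E[\langle g,v\rangle^2\mid H]\le\frac\kappa N\sum_j(1+\|H_j\|^2)\|v_j\|^2\qquad\text{for all }v.\tag{19}$$
*Put $u=(H_{kj}^\top g_j)_j$ and $\chi=e^{\mathrm i\langle X_k,u\rangle}-e^{-\langle u,Q_ku\rangle/2}$. Then, uniformly over functions $c=c(\omega,H)$ with $|c|\le1$,*
$$\mathbb E\,\big|\mathbb E[c\chi\mid X_k,H]\big|^2\to0.$$

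*Proof.* Setting $g_j=0$ on the blocks with $\|H_j\|>\ell$ changes $u$ by a vector of mean squared norm at most $\kappa\mathbb E[(1+\|H_j\|^4)\mathbf 1\{\|H_j\|>\ell\}]$. By (12), the resulting change in $\chi$ tends to zero in $L^2$ as $\ell\to\infty$, uniformly in $n$. We may therefore assume that $g$ vanishes on those blocks, for a fixed $\ell$. Viewing $g$ as a vector, we then have $\mathbb E[gg^\top\mid H]\preceq\kappa I/N$.

We first prove that
$$\mathbb E\,\big|\mathbb E[\chi\mid g,H]\big|\to0.\tag{20}$$
For fixed $(g,H)$, let $Y$ be a channel output generated with $W\sim\nu$ and fresh noise. Put $\tilde g=\Sigma_{[K]}^{1/2}g$, computed blockwise. The following three quantities tend to zero in probability over $(g,H)$.

- The distance $W_2(\operatorname{law}\langle Y,g\rangle,\mathcal N(0,\|\tilde g\|^2))$. Apply (9), given $H$, to the whitened output and the direction $\tilde g$. Here $\beta=O(1/N)$, and the mean divergence is $o(N)$ by Lemma 10.
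- The mean $\langle\mathbb EX_k,u\rangle$. Its second moment is $O(1/N)$.
- The difference $u^\top D_ku$ between the actual and the desired second moments. With $B=\mathbf H_kD_k\mathbf H_k^\top$, its mean absolute value is at most $\frac\kappa N\mathbb E\operatorname{tr}|B|\le\frac\kappa{\sqrt N}\mathbb E\|B\|$. This tends to zero by Lemma 12.

Suppose (20) fails. Since $\mathbb E\|g\|^2$ is bounded, we can choose realizations $(g,H)$ along a subsequence such that $\|g\|$ is bounded, these three quantities tend to zero, and $|\mathbb E[\chi\mid g,H]|$ stays away from zero. Write
$$\langle Y,g\rangle=\sum_l\langle X_l,\mathbf H_l^\top g\rangle+\langle Z,g\rangle.\tag{21}$$

Property 4 implies that, for complex functions with $|f_l|\le1$, the means of $\prod_lf_l(W_l)$ under $\mu$ and $\nu$ differ by at most $4^KK\eta$. To see this, split each $f_l$ into four functions with values in $[0,1]$, and write each of these as an average of indicators. The characteristic function of (21) therefore has the same limits under $\mu$ and $\nu$.

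Under $\mu$, the summands in (21) are independent and have uniformly sub-Gaussian tails. Along a further subsequence, each converges in law and in moments. Their sum has a Gaussian limit, so by Cramér's theorem the limit of $\langle X_k,u\rangle$ is Gaussian or constant. Its mean is zero and its variance is $\lim\langle u,Q_ku\rangle$. This contradicts the choice of the realizations and proves (20).

Now take a copy $\omega'$ of $\omega$, conditionally independent given $H$, and mark the corresponding quantities with primes. Then
$$\mathbb E\,\big|\mathbb E[c\chi\mid X_k,H]\big|^2=\mathbb E\big[c\bar c'\chi\bar\chi'\big]\le\mathbb E\,\big|\mathbb E[\chi\bar\chi'\mid g,g',H]\big|.$$
Apply (20) to $g$, $g'$ and $g-g'$. The last conditional expectation equals
$$e^{-\langle u-u',Q_k(u-u')\rangle/2}-e^{-(\langle u,Q_ku\rangle+\langle u',Q_ku'\rangle)/2}+o_P(1).$$
This is bounded and tends to zero in probability, because $\mathbb E\langle u,Q_ku'\rangle^2=O(1/N)$. The bound does not involve $c$. ∎

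### D. The central limit theorem

*Proof of Lemma 11.* Let $\pi_n$ be the empirical distribution of the $n$ input blocks $(X_{1j},\dots,X_{Kj})$. It is a random probability measure, and its expected eighth moment is bounded by (12). Along a subsequence, it therefore converges in law, in the $W_4$ topology, to a random measure $\pi$.

*Step 1: the limit is admissible.* Write $x_{-k}=(x_l)_{l\neq k}$. We claim that, almost surely, the conditional laws of $x_k$ given $x_{-k}$ under $\pi$ are admissible.

Fix $z\in\mathbb R^{r\times T}$, an indicator function $\psi$ of one fading matrix, and a continuous function $c_0$ of $x_{-k}$ with $|c_0|\le1$. Let $J$ be uniform on $[n]$, and let $g$ equal $z$ in block $J$ and zero elsewhere. Then (19) holds.

Fix the other users' codewords and apply Lemma 13 with $c=\psi(H_J)c_0(X_{-k,J})$. The convergence is uniform in those codewords. Averaging over $H$ gives $\int c_0(x_{-k})\,q(x_k)\,d\pi_n\to0$ in $L^2$, where, for a single fading matrix,
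$$q(x)=\mathbb E\Big[\psi(H)\Big(e^{\mathrm i\langle H_kx,z\rangle}-e^{-\langle z,H_kQ_kH_k^\top z\rangle/2}\Big)\Big].$$
The function $q$ is bounded and continuous, so $\int c_0q\,d\pi=0$ almost surely.

Let $z$ range over the rational matrices, $\psi$ over a countable generating algebra, and $c_0$ over the complex exponentials with rational frequencies. Uniqueness of characteristic functions proves the claim.

By Lemma 5, the marginals $\pi^1,\dots,\pi^K$ are admissible and $\mathbb E_\pi[\Gamma_k\mid x_{-k}]=0$. The terms in $v(\pi)$ that involve two distinct users thus vanish, and
$$v(\pi)=v(\pi^1\times\dots\times\pi^K).\tag{22}$$

*Step 2: the terms linear in each codeword.* Fix $\theta$. By (6), $\theta^\top\Xi=\alpha+\sum_k\beta_k$, where
$$\alpha=N^{-1/2}\sum_j\Big(F_j+\sum_k\langle\Lambda_k(H_j),\Gamma_{kj}\rangle\Big),\qquad\beta_k=N^{-1/2}\sum_j\langle X_{kj},H_{kj}^\top g_{kj}\rangle.$$
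By (12), the matrix $g=N^{-1/2}(g_{kj})_j$ satisfies (19) with $\omega=(Z,X_{-k})$. For this choice,
$$\langle u,Q_ku\rangle=\frac1N\sum_j\langle H_{kj}^\top g_{kj},Q_kH_{kj}^\top g_{kj}\rangle\to\sigma_k^2\quad\text{in probability}.$$
Indeed, the summands are independent given $X$. They have bounded second moments, since $Q_k^{1/2}H_k^\top\Sigma_S^{-1}$ has operator norm at most $1$ for $k\in S$. The conditional mean of the average is an affine function of the matrices $X_lX_m^\top/N$. By Lemma 10 these tend to $Q_l$ for $l=m$ and to $0$ otherwise, which are their values in the definition of $\sigma_k^2$.

Next, $\exp\big(\mathrm i\alpha+\mathrm i\sum_{l<k}\beta_l\big)$ factors as $c(\omega,H)f(X_k,H)$ with $|c|=|f|=1$. Lemma 13 and Cauchy–Schwarz give $\mathbb E[cf\chi]\to0$. Therefore
$$\mathbb Ee^{\mathrm i\alpha+\mathrm i\sum_{l\le k}\beta_l}=e^{-\sigma_k^2/2}\,\mathbb Ee^{\mathrm i\alpha+\mathrm i\sum_{l<k}\beta_l}+o(1).$$
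Applying this for $k=K,\dots,1$ yields
$$\mathbb Ee^{\mathrm i\theta^\top\Xi}=e^{-\sum_k\sigma_k^2/2}\,\mathbb Ee^{\mathrm i\alpha}+o(1).\tag{23}$$

*Step 3: the remaining term.* Given $X$, the variable $\alpha$ is a sum of independent centered terms with total variance $v(\pi_n)$. Lyapunov's estimate and $\mathbb E\|H_j\|^6<\infty$ give
$$\big|\mathbb E[e^{\mathrm i\alpha}\mid X]-e^{-v(\pi_n)/2}\big|\le\kappa N^{-3/2}\sum_j\Big(1+\sum_k\|X_{kj}\|^6\Big).$$
The right side has mean $O(N^{-1/2})$ by (12). The functional $v$ is the integral of a quartic polynomial, so it is continuous in $W_4$. Combining (8), (22) and (23),
$$\mathbb Ee^{\mathrm i\theta^\top\Xi}\to\mathbb Ee^{-\theta^\top V\theta/2},$$
where $V\in\mathcal V$ is the random matrix associated with $\pi^1,\dots,\pi^K$. Lévy's continuity theorem completes the proof. ∎

## VI. Isotropic Fading and the Rank 1 Case

*Proof of Theorem 3.* By concavity and rotation invariance, $Q_k=\frac PtI$ maximizes every $C_S$. Isotropy also gives $\nabla_k^{[K]}=\frac\vartheta{2P}I$. Equation (7) becomes
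$$V=T\operatorname{Var}\big(\tfrac12\log\det\Sigma\big)+\vartheta-\frac{\vartheta^2}{4P^2T}\sum_k\operatorname{Var}\|X_k\|^2.$$
It remains to show that the largest admissible value of $\operatorname{Var}\|X_k\|^2$ is $2(P/t)^2Tt_k\gamma_k$. By continuity, the admissibility condition holds at every matrix in the support of $H$.

Suppose the support contains a matrix of rank at least two. By rotating it, we can place any two coordinate vectors of user $k$ in its row space. Every two rows of $X_k$ are then independent Gaussian vectors, and the variance is $2(P/t)^2Tt_k$.

Now suppose that the rank is at most one. As in [5], admissibility means that
$$a^\top X_ka'\sim\mathcal N\big(0,\tfrac Pt\|a\|^2\|a'\|^2\big)\qquad\text{for all }a,a'.$$
Each row and each column of $X_k$ is then a white Gaussian vector. Write $\|X_k\|^2$ as a sum over rows, or over columns, and apply the triangle inequality in $L^2$. This gives the bound of [5]:
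$$\operatorname{Var}\|X_k\|^2\le2(P/t)^2\,Tt_k\min(t_k,T).$$

To attain it, let $U$ be a uniformly distributed $t_k\times T$ matrix with orthonormal rows if $t_k\le T$, and with orthonormal columns otherwise. Let $\varrho^2$ be an independent chi-squared variable with $\max(t_k,T)$ degrees of freedom. Put
$$X_k=\sqrt{P/t}\,\varrho\,U.$$
If $t_k\le T$, then $\varrho\,a^\top U$ is standard Gaussian for every unit vector $a$. Otherwise the same is true of $\varrho\,Ua'$. So $X_k$ is admissible. Since $\|X_k\|^2=(P/t)\min(t_k,T)\varrho^2$, it attains the bound. ∎

## VII. Discussion

**Cooperation.** In the setting of Theorem 3, the sum capacity does not depend on how the antennas are divided among users. If the rank is at least two with positive probability, neither does the sum-rate dispersion. Formula (4) then equals the quantity $V_{iid}$ of [5].

In rank one, distributing the antennas raises the dispersion above its single-user value by
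$$\frac{\vartheta^2}{2t^2}\sum_kt_k\big(\min(t,T)-\min(t_k,T)\big).$$
This vanishes when every user has at least $T$ antennas. For $t$ single-antenna users, the dispersion is again $V_{iid}$. Thus the value that Collins and Polyanskiy improved upon by orthogonal designs is exactly the limit for antennas that cannot cooperate.

**Curved boundaries.** If $Q$ maximizes every tight $C_S$, then $b=0$ is optimal. This is the case for single-antenna users, for example. Otherwise $\mathcal B$ contains vectors with a positive coordinate. A perturbation of the covariances of order $N^{-1/2}$ can then reduce one type of error at the expense of another, and Theorem 1 identifies the best such trade.

**Limitations.** Some condition like Definition 1 is needed. The scalar Gaussian MAC without fading is not separating, and there time sharing between different power splits lowers the dispersion [17]. We have not treated non-separating laws. The proof uses compactness and gives no rate for the $o(\sqrt N)$ remainder. For non-isotropic rank-one fading with multiple-antenna users, Theorem 1 applies, but we have not evaluated $\mathcal V$ in closed form.
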